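\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\prf}{\noindent{\bf Proof. }}
\newcommand{\rem}{\noindent{\bf Remark. }}
\newcommand{\qed}{\hbox{\rule[-2pt]{5pt}{11pt}}}
\newcommand{\cP}{{\mathcal P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title{On a problem of Erd\H{o}s concerning the coprimality of $k^n-1$ and $l^n-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H(n)$ be the least integer $l$ such that $k^n-1$ and $l^n-1$ are coprime for some $k$ with $2\le k<l$. Let $D_n$ be the product of the primes $p$ with $p-1\mid n$. In 1974 Erd\H{o}s asked how large $H(n)$ can be. We prove unconditionally that $\max_{n\le x}\log H(n)$ is asymptotic to $\frac12\max_{n\le x}\log D_n$. It follows that the maximal order of $H(n)$ has the form $\exp(n^{(c+o(1))/\log\log n})$ proposed by Erd\H{o}s, and that $c$ is exactly the constant which governs the maximal number of shifted prime divisors of an integer. We also find the order of magnitude of the mean value of $\log H(n)$, and we bound the least $k\ge2$ for which $k^n-1$ is prime to $a^n-1$.
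\end{abstract}

\section{Introduction}
For natural numbers $n$ and $a\ge2$ we define
\begin{align*}
H(n)&=\min\bigl\{l\ ;\ (k^n-1,\,l^n-1)=1\mbox{ for some $k$ with }2\le k<l\bigr\},\\
K_a(n)&=\min\bigl\{k\ge2\ ;\ (k^n-1,\,a^n-1)=1\bigr\}.
\end{align*}
Both minima exist, because $k^n-1$ is prime to $a^n-1$ whenever $k$ is a multiple of $a^n-1$. We shall compare them with
$$D_n=\prod_{p-1\mid n}p\qquad\mbox{and}\qquad \omega^*(n)=\sharp\{p\ ;\ p-1\mid n\},$$
where $p$ runs over the primes. For even $n$, the number $D_n$ is the denominator of the Bernoulli number $B_n$.

By Fermat's theorem, a prime factor of $D_n$ which does not divide $kl$ divides both $k^n-1$ and $l^n-1$. So coprimality forces $D_n\mid kl$, and
\begin{equation}\label{eq:lower}
H(n)>\sqrt{D_n}.
\end{equation}
Prachar \cite{Pr} showed that $\omega^*(n)$ is sometimes very large, and Erd\H{o}s \cite{Er} proved that $H(n)>\exp(n^{c_1/(\log\log n)^2})$ infinitely often, for some $c_1>0$. He raised the following questions, which form Problem 820 in \cite{Bl}.
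\begin{itemize}
\item[(A)] Is $H(n)=3$ for infinitely many $n$?
\item[(B)] Estimate $H(n)$. In particular, is there a constant $c>0$ such that, for each $\varepsilon>0$, we have $\log H(n)>n^{(c-\varepsilon)/\log\log n}$ for infinitely many $n$ and $\log H(n)<n^{(c+\varepsilon)/\log\log n}$ for all large $n$?
\item[(C)] Does $K_2(n)$ have a similar upper bound?
\end{itemize}
Question (A) is a case of a later conjecture of Ailon and Rudnick \cite{AR}, and we do not solve it. Our subject is (B) and (C).

The known lower bounds come from (\ref{eq:lower}). Put
\begin{equation}\label{eq:cstar}
c^*=\limsup_{n\to\infty}\frac{\log\omega^*(n)\cdot\log\log n}{\log n}.
\end{equation}
Since $\omega^*(n)$ is at most the number $\tau(n)$ of divisors of $n$, we have $c^*\le\log2$. Adleman, Pomerance and Rumely \cite{APR} proved $c^*>0$. This gives a lower bound for $H(n)$ of the shape required in (B), as van Doorn pointed out (see \cite{Bl}). Fan and Pollack \cite{FP} obtained $c^*\ge0.6736\log2$. The expected value is $c^*=\log 2$.

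In the other direction, a direct sieve gives upper bounds in terms of $\tau(n)$. We recall a bound of the shape $\log K_2(n)\ll\tau(n)(\log n)^2$ from informal discussion of the problem, although we cannot supply a reference. Any such bound implies that some $c$ in the interval $[c^*,\log2]$ answers (B), and we claim no priority for that statement. It does not identify $c$, and it leaves a factor $n^{O(1/\log\log n)}$ undetermined in the maximal order of $\log H(n)$.

Our main result reduces this factor to $1+o(1)$. It says that the obstruction (\ref{eq:lower}) accounts for the whole maximal order.

\begin{thm}\label{th:max}
As $x\to\infty$, we have
$$\max_{n\le x}\log H(n)=\Bigl(\frac12+o(1)\Bigr)\max_{n\le x}\log D_n.$$
\end{thm}

\begin{cor}\label{th:cor}
The answer to {\rm (B)} is affirmative, with $c=c^*$.
\end{cor}

Thus finding the numerical value of Erd\H{o}s's constant is the same problem as finding $c^*$, which we leave open. Our second theorem treats the mean value and question (C).

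\begin{thm}\label{th:second}
{\rm (i)} For $x\ge2$ we have $\displaystyle\sum_{n\le x}\log H(n)\asymp x\log x$.

\noindent{\rm (ii)} For fixed $a\ge2$ and $n\ge16$ we have
$$\log K_a(n)\ll_a\tau(n)\log n\,(\log\log n)^2.$$
In particular $\log K_a(n)\le n^{(\log2+o(1))/\log\log n}$.
\end{thm}

We classify the primes $p$ by the index $t_p$ of the group of $n$-th roots of unity in $({\bf Z}/p{\bf Z})^\times$. The primes of index $1$ are the divisors of $D_n$, and we share them equally between $k$ and $l$. A prime of index $t\ge2$ excludes a proportion less than $t^{-2}$ of the pairs $(k,l)$, and we remove these pairs by a sieve.

Two difficulties arise. First, the maximal order of $\omega^*$ is unknown, so the primes of index $2,3,\dots$ might be far more numerous than the primes of index $1$ ever are. We exclude this by a regularity property of $\max_{n\le x}\omega^*(n)$ (Lemma \ref{th:regular}). Secondly, with the trivial estimate for its remainder terms, the sieve costs as much as the main term. We make this cost negligible by using the fact that the moduli which occur are few and are composed of comparatively small primes.

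Section 2 collects the tools. Theorem \ref{th:max} and its corollary are proved in Section 3, and Theorem \ref{th:second} in Section 4. Section 5 contains a few small examples.

\section{Preliminaries}
The letter $p$ always denotes a prime, and $\varphi$ and $\mu$ are the functions of Euler and M\"obius. For a given $n$ we put
$$d_p=(n,p-1),\qquad t_p=\frac{p-1}{d_p},\qquad W(n)=\sum_{t_p\ge2}\frac1{t_p^2}.$$
The congruence $k^n\equiv1\pmod p$ has exactly $d_p$ solutions. Since $p=d_pt_p+1$ with $d_p\mid n$, we have
\begin{equation}\label{eq:index}
\sharp\{p\ ;\ t_p=t\}\le\min\{\tau(n),\,\omega^*(nt)\}.
\end{equation}
In particular $W(n)<\tau(n)$. We also write
$$\Omega^*(x)=\max_{n\le x}\omega^*(n),\qquad M(x)=\max_{n\le x}\log D_n,\qquad L(x)=\frac{\log x}{\log\log x}.$$

We use Wigert's bound $\log\tau(n)\le(\log2+o(1))L(n)$, and the Brun--Titchmarsh inequality in the form
\begin{equation}\label{eq:BT}
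\sharp\{1\le j\le Y\ ;\ bj+1\mbox{ is prime}\}\ll\frac b{\varphi(b)}\cdot\frac Y{\log2Y}\qquad(b\ge1,\ Y\ge1).
\end{equation}
We also need the following result.

\begin{thm}\label{th:APR}
There is an absolute constant $c_0>0$ such that $\Omega^*(x)\ge e^{c_0L(x)}$ for all large $x$.
\end{thm}
\prf See Adleman, Pomerance and Rumely \cite[Proposition 10]{APR}. \qed

\medskip
The next lemma is a form of the Brun--Hooley sieve, and its proof follows Ford and Halberstam \cite{FH}. It places no restriction on the dimension of the sieve.

\begin{lem}\label{th:sieve}
Let a finite set $\cP$ of primes be the disjoint union of $\cP_0,\dots,\cP_J$, and let $P$ be the product of its elements. Let $g$ be a multiplicative function with $0\le g(p)\le1/2$ for $p\in\cP$, and put $W_j=\sum_{p\in\cP_j}g(p)$. Then there are numbers $\lambda_m\in\{0,\pm1\}$, for $m\mid P$, with the following properties.

\smallskip
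\noindent{\rm (i)} For $N\mid P$, the sum $\sum_{m\mid N}\lambda_m$ is at most $1$ if $N=1$, and at most $0$ if $N>1$.

\noindent{\rm (ii)} If $\lambda_m\ne0$, then $m$ has at most $5W_j+j+4$ prime factors in $\cP_j$, for every $j$.

\noindent{\rm (iii)} $\displaystyle\sum_m\lambda_mg(m)\ge\frac34\exp\Bigl(-2\sum_{p\in\cP}g(p)\Bigr)$.
\end{lem}
\prf Let $k_j$ be the least even integer $\ge5W_j+j+1$. For $N\mid P$ let $N_j$ be the number of prime factors of $N$ in $\cP_j$. Put $x_j=1$ if $N_j=0$ and $x_j=0$ otherwise, and put
$$y_j=\sum_{i=0}^{k_j}(-1)^i\binom{N_j}{i},\qquad b_j=\binom{N_j}{k_j+1}.$$
If $N_j\ge1$ then $y_j=\binom{N_j-1}{k_j}$. So in all cases $0\le x_j\le y_j\le x_j+b_j$. Replacing the factors $x_j$ by $y_j$ one at a time, we get
\begin{equation}\label{eq:BH}
\prod_jx_j\ge\prod_jy_j-\sum_ib_i\prod_{j\ne i}y_j.
\end{equation}
We expand the right hand side in the form $\sum_{m\mid N}\lambda_m$. The first product involves those $m$ which have at most $k_j$ prime factors in each $\cP_j$. The $i$-th term of the sum involves those which have exactly $k_i+1$ in $\cP_i$ and at most $k_j$ in every other $\cP_j$. No $m$ occurs twice, so $|\lambda_m|\le1$, and (i) and (ii) follow.

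Now let each $p\in\cP$ divide $N$ independently with probability $g(p)$, and write ${\bf E}$ for the expectation. Then
$${\bf E}y_j\ge{\bf E}x_j=\prod_{p\in\cP_j}(1-g(p))\ge e^{-2W_j},\qquad
{\bf E}b_j\le\frac{W_j^{k_j+1}}{(k_j+1)!}\le e^{eW_j-k_j-1}.$$
Hence ${\bf E}b_j/{\bf E}y_j\le e^{-j-2}$, and the sum of these ratios is less than $1/4$. The expectation of the right hand side of (\ref{eq:BH}) is
$$\sum_m\lambda_mg(m)=\Bigl(1-\sum_j\frac{{\bf E}b_j}{{\bf E}y_j}\Bigr)\prod_j{\bf E}y_j,$$
which gives (iii). \qed

\medskip
For the remainder terms we use a weak form of the character sum estimate of Graham and Ringrose \cite{GR}. We include a proof, by their method, of the exact statement we need.

\begin{lem}\label{th:char}
Let $r$ and $X$ be natural numbers, and put $\delta=2^{-8r-5}$. Let $q\le X^r$ be square free, with no prime factor larger than $X^{1/8}$. Then every non-principal character $\chi$ modulo $q$ satisfies
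$$\sum_{u=1}^X\chi(u)\ll_rX^{1-\delta}.$$
\end{lem}
\prf Let $\chi$ be induced by the primitive character $\chi^*$ of conductor $q^*>1$. If $q^*\le X^{1/2}$, then
$$\sum_{u\le X}\chi(u)=\sum_{f\mid q}\mu(f)\chi^*(f)\sum_{u\le X/f}\chi^*(u)\ll\tau(q)q^*\ll_rX^{3/4}.$$
So we assume $q^*>X^{1/2}$, and put $s=8r$. Grouping the prime factors of $q$, we can write $q=q_0q_1\cdots q_s$ with
$$q_0\mid q^*,\qquad q_0>X^{1/8},\qquad 1\le q_i\le X^{1/4}\quad(0\le i\le s).$$
Accordingly $\chi=\chi_0\chi_1\cdots\chi_s$, and the component of $\chi_0$ at each $p\mid q_0$ is non-principal.

Write ${\bf E}_u$ for the mean over $1\le u\le X$, and ${\bf E}_h$ for the mean over $1\le h\le q_0$. Let $f_1,f_2$ be functions on ${\bf Z}$ bounded by $1$, where $f_2$ has a period $b\le X^{1/4}$. A shift of $u$ by $bh$ changes ${\bf E}_uf_1(u)f_2(u)$ by $O(X^{-1/2})$. Averaging over $h$ and applying Cauchy's inequality, we obtain
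\begin{equation}\label{eq:vdC}
|{\bf E}_uf_1(u)f_2(u)|^2\ll{\bf E}_{h}{\bf E}_{h'}\bigl|{\bf E}_uf_1(u+bh)\overline{f_1(u+bh')}\bigr|+X^{-1}.
\end{equation}
For $0\le j\le s$ put $\psi_j=\chi_0\chi_{j+1}\cdots\chi_s$ and
$$\sigma_j={\bf E}_{h_{1,0},h_{1,1},\dots,h_{j,0},h_{j,1}}\Bigl|{\bf E}_u\prod_{\epsilon\in\{0,1\}^j}{\mathcal C}^{\epsilon_1+\dots+\epsilon_j}\psi_j\Bigl(u+\sum_{i=1}^jq_ih_{i,\epsilon_i}\Bigr)\Bigr|,$$
where ${\mathcal C}$ is complex conjugation. The factors which come from $\chi_{j+1}$ have period $q_{j+1}$. So (\ref{eq:vdC}) gives $\sigma_j^2\ll\sigma_{j+1}+X^{-1}$ for $j<s$, and therefore
$$|{\bf E}_u\chi(u)|^{2^s}=\sigma_0^{2^s}\ll_r\sigma_s+X^{-1}.$$

In $\sigma_s$ we may let $u$ run over a complete system of residues modulo $q_0$, with an error $O(q_0/X)$. The resulting expression is a product of the corresponding expressions modulo the primes $p\mid q_0$. Since $p\nmid q_1\cdots q_s$, the $2^s$ shifts $\sum_iq_ih_{i,\epsilon_i}$ are distinct modulo $p$ except for a proportion at most $4^s/p$ of the $h$'s. When they are distinct, Weil's bound \cite[Theorem 11.23]{IK} shows that the sum over $u$ modulo $p$ is at most $2^s\sqrt p$ in absolute value. Thus
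$$\sigma_s\le\prod_{p\mid q_0}\frac{2\cdot4^s}{\sqrt p}+O(X^{-3/4})\ll_rq_0^{-1/4}+X^{-3/4}\ll X^{-1/32},$$
and the lemma follows. \qed

\medskip
Lastly we dispose of the large primes. We fix a factorization
$$D_n=AB,\qquad\max(A,B)\le\sqrt{2nD_n}.$$
To obtain one, take the prime factors of $D_n$ in turn and attach each to whichever of the two partial products is smaller. The ratio of the two products never exceeds $n+1$.

\begin{lem}\label{th:large}
Let $n\ge13$, $W=W(n)$ and $z=n^5e^{2W}$, and put $\cP=\{p\le z\ ;\ t_p\ge2\}$. Let $X$ be an integer with $z\le X\le e^{n^2}$. Let $S$ be the number of pairs of integers $1\le u,v\le X$ such that no $p\in\cP$ divides both $(Au)^n-1$ and $(Bv)^n-1$. If $S\ge\frac12e^{-2W}X^2$, then
$$H(n)\le X\sqrt{2nD_n}.$$
\end{lem}
\prf Put $k=Au$ and $l=Bv$. A prime with $t_p=1$ divides $k$ or $l$. So, for a pair counted by $S$, every common prime factor of $k^n-1$ and $l^n-1$ exceeds $z$.

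At most $3X\le 3X^2/z$ pairs have $k=1$, $l=1$ or $k=l$. Now fix $u$ with $k\ge2$. Since $\log D_n\le\tau(n)\log(n+1)\le n^2$, we have $\log k\le2n^2$, and $k^n-1$ has at most $3n^3$ prime factors. Each prime $p>z$ divides $l^n-1$ for at most $n(X/p+1)\le2nX/z$ values of $v$. Altogether we discard at most
$$\frac{(6n^4+3)X^2}{z}<\frac12e^{-2W}X^2$$
pairs. Any remaining pair gives distinct $k,l\ge2$ with $(k^n-1,l^n-1)=1$. \qed

\section{Proof of Theorem \ref{th:max}}
The lower bound is (\ref{eq:lower}). For the upper bound we proceed as follows.

\medskip
\noindent{\bf Part I.} We bound $\log H(n)-\frac12\log D_n$ in terms of $W(n)$, for each $n$.

\smallskip
\noindent{\bf Part II.} We show that $W(n)\ll M(x)/\log x$ for all $n\le x$.

\bigskip
\noindent{\bf Part I.}

\begin{prop}\label{th:pointwise}
For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that, for all $n\ge2$,
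$$\log H(n)\le\frac12\log D_n+\bigl(\varepsilon W(n)+C_\varepsilon\bigr)\log n.$$
\end{prop}
\prf We may assume that $\varepsilon<1$ and that $n$ is large in terms of $\varepsilon$. Let $W$, $z$ and $\cP$ be as in Lemma \ref{th:large}, and write $\tau=\tau(n)$.

\bigskip
\noindent{\bf 1$^\circ$ The sieve weights.}

\medskip
For $p\in\cP$ put $g(p)=(d_p/p)^2$, so that $g(p)<t_p^{-2}\le1/4$. We apply Lemma \ref{th:sieve} with
$$\cP_0=\{p\in\cP\ ;\ t_p\le\tau\},\qquad\cP_1=\{p\in\cP\ ;\ t_p>\tau\}.$$
Here $W_0\le W$, and (\ref{eq:index}) gives $W_1\le\tau\sum_{t>\tau}t^{-2}\le1$. So a number $m$ with $\lambda_m\ne0$ has at most $5W+4$ prime factors in $\cP_0$ and at most $10$ in $\cP_1$.

The set $\cP_0$ has at most $\tau^2-1$ elements, and each of them is at most $n\tau+1\le n^2$. The set $\cP_1$ has at most $z-1$ elements. Hence
\begin{equation}\label{eq:size}
m\le n^{10W+8}z^{10}\qquad\mbox{whenever }\lambda_m\ne0,
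\end{equation}
and
\begin{equation}\label{eq:number}
\sum_m|\lambda_m|\le T,\qquad\mbox{where }T=\tau^{10W+8}z^{10}.
\end{equation}
The saving comes from the presence of $\tau$, rather than $n$, in (\ref{eq:number}).

\bigskip
\noindent{\bf 2$^\circ$ The choice of $X$.}

\medskip
We put
$$r=\lceil60/\varepsilon\rceil,\qquad\delta=2^{-8r-5},\qquad C=102/\delta,\qquad X=\lceil n^{\varepsilon W+C}\rceil.$$
If $\lambda_m\ne0$, then (\ref{eq:size}) gives $\log m\le(30W+58)\log n$, and so $m\le X^r$. Since $\log\tau=o(\log n)$, we have for large $n$
\begin{align*}
\log(Te^{2W})&=(10W+8)\log\tau+50\log n+22W\\
&\le\Bigl(\frac{\delta\varepsilon}2W+51\Bigr)\log n.
\end{align*}
That is,
\begin{equation}\label{eq:T}
Te^{2W}\le X^{\delta/2}.
\end{equation}
In particular $z\le X^{1/8}$. Thus Lemma \ref{th:char} applies to every modulus $m$ with $\lambda_m\ne0$. Also $X\le e^{n^2}$ for large $n$, because $W<\tau$.

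\bigskip
\noindent{\bf 3$^\circ$ The remainder terms.}

\medskip
Let $\lambda_m\ne0$, and put
$$R_A(m)=\sharp\{1\le u\le X\ ;\ (Au)^n\equiv1\!\!\pmod m\}.$$
The $n$-th roots of unity modulo $m$ form a subgroup $U$ of $({\bf Z}/m{\bf Z})^\times$ of order $d(m)=\prod_{p\mid m}d_p$, and $A$ is prime to $m$. Therefore
$$R_A(m)=\frac{d(m)}{\varphi(m)}\sum_\chi\chi(A)\sum_{u=1}^X\chi(u),$$
where $\chi$ runs over the $\varphi(m)/d(m)$ characters modulo $m$ which are trivial on $U$. For the principal character the inner sum is $X\varphi(m)/m+O(\tau(m))$, and $\tau(m)\ll_rX^{1/2}$. For the others we use Lemma \ref{th:char}. This gives
$$R_A(m)=\frac{d(m)}mX+O_r(X^{1-\delta}).$$
The same holds with $B$ in place of $A$, so
$$R_A(m)R_B(m)=g(m)X^2+O_r(X^{2-\delta}).$$

Let $S$ be as in Lemma \ref{th:large}. By Lemma \ref{th:sieve}, (\ref{eq:number}) and (\ref{eq:T}),
$$S\ge\sum_m\lambda_mR_A(m)R_B(m)\ge\Bigl(\frac34-O_r(X^{-\delta/2})\Bigr)e^{-2W}X^2\ge\frac12e^{-2W}X^2$$
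for large $n$. Lemma \ref{th:large} now gives $H(n)\le X\sqrt{2nD_n}$, which proves the proposition. \qed

\bigskip
\noindent{\bf Part II.}

\begin{lem}\label{th:regular}
There is an absolute constant $C_1>1$ such that, for all large $y$,

\smallskip
\noindent{\rm (i)} $\Omega^*(y)\log y\le C_1M(y)$,

\smallskip
\noindent{\rm (ii)} $\Omega^*(y)\le C_1\Omega^*\bigl(y/\sqrt{\log y}\,\bigr)$.
\end{lem}
\prf Write $L=L(y)$, and take $N\le y$ with $\omega^*(N)=\Omega^*(y)$. Call a prime {\it large} if it exceeds $\sqrt{\log y}$, and let $\nu(f)$ be the number of distinct large prime factors of $f$. If $a_q$ is the exponent of the prime $q$ in $N$, then
\begin{equation}\label{eq:2L}
\sum_{q\ {\rm large}}a_q\le2L.
\end{equation}
With $c_0$ as in Theorem \ref{th:APR}, we fix $\eta\in(0,1)$ such that $2\eta+\eta\log(1/\eta)<c_0$.

The number of divisors of $N$ which have no large prime factor is at most $(1+2\log y)^{\sqrt{\log y}}=e^{o(L)}$. Hence
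\begin{align*}
\sharp\{f\mid N\ ;\ \nu(f)\le\eta L\}&\le\eta^{-\eta L}\sum_{f\mid N}\eta^{\nu(f)}
\le\eta^{-\eta L}e^{o(L)}\prod_{q\ {\rm large}}(1+\eta a_q)\\
&\le\exp\bigl((2\eta+\eta\log(1/\eta)+o(1))L\bigr).
\end{align*}
By Theorem \ref{th:APR} we conclude that, for large $y$,
\begin{equation}\label{eq:few}
\sharp\{f\mid N\ ;\ \nu(f)\le\eta L\}\le\frac12\Omega^*(y).
\end{equation}

There are $\Omega^*(y)$ primes $p$ with $p-1\mid N$. We first apply (\ref{eq:few}) to the divisors $f=p-1$. At least half of these primes satisfy $\nu(p-1)>\eta L$, and hence
$$p>(\log y)^{\eta L/2}=y^{\eta/2}.$$
So $\log D_N\ge\frac\eta4\Omega^*(y)\log y$. This is (i) with $C_1=4/\eta$.

Next we apply (\ref{eq:few}) to the complementary divisors $f=N/(p-1)$. At least half of them have more than $\eta L$ large prime factors. By (\ref{eq:2L}), at most $2L$ large primes divide $N$. So some large prime $q$ divides $N/(p-1)$ for at least $\frac\eta4\Omega^*(y)$ of our primes $p$. In other words,
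$$\omega^*(N/q)\ge\frac\eta4\Omega^*(y).$$
Since $N/q\le y/\sqrt{\log y}$, this is (ii). \qed

\begin{prop}\label{th:W}
For large $x$ and all $n\le x$ we have $W(n)\ll M(x)/\log x$, with an absolute implied constant.
\end{prop}
\prf For $y\ge x$, Lemma \ref{th:regular} (ii) implies $\Omega^*(y)\le C_1\Omega^*(y/\sqrt{\log x})$. We start from $y=xt$, where $t\ge2$, and repeat this until the argument is at most $x$. At most $1+2\log t/\log\log x$ steps are needed. Hence, if $x$ is large,
$$\Omega^*(xt)\le C_1t^{1/2}\,\Omega^*(x)\qquad\mbox{for all }t\ge2.$$
By (\ref{eq:index}) and Lemma \ref{th:regular} (i),
$$W(n)\le\sum_{t\ge2}\frac{\Omega^*(xt)}{t^2}\ll\Omega^*(x)\ll\frac{M(x)}{\log x}.\ \qed$$

\medskip
\noindent{\bf Proof of Theorem \ref{th:max}.} Let $\varepsilon>0$. Propositions \ref{th:pointwise} and \ref{th:W}, together with (\ref{eq:lower}), give for large $x$
$$\frac12M(x)\le\max_{n\le x}\log H(n)\le\Bigl(\frac12+O(\varepsilon)\Bigr)M(x)+C_\varepsilon\log x,$$
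where the $O$-constant is absolute. By Theorem \ref{th:APR} and Lemma \ref{th:regular} (i), $M(x)/\log x$ tends to infinity. We let $x\to\infty$ and then $\varepsilon\to0$. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{th:cor}.} From (\ref{eq:lower}) we have $\log H(n)\ge\frac12\omega^*(n)\log2$, which gives the lower bound in (B) with $c=c^*$.

The function $L(x)$ is eventually increasing and tends to infinity, so (\ref{eq:cstar}) implies $\Omega^*(n)\le e^{(c^*+o(1))L(n)}$. Theorem \ref{th:max} with $x=n$ then gives, for large $n$,
$$\log H(n)\le M(n)\le\Omega^*(n)\log(n+1)\le e^{(c^*+o(1))L(n)}.\ \qed$$

\section{Proof of Theorem \ref{th:second}}
Here constant factors do not matter, so we can estimate the remainder terms trivially. We divide the primes according to their size.

\begin{lem}\label{th:dyadic}
Let $\kappa\in\{1,2\}$ and $z\ge2$, and let $\cP$ be a set of primes not exceeding $z$. For each $p\in\cP$ let $E_p$ be a subset of $({\bf Z}/p{\bf Z})^\kappa$ with $g(p)=\sharp E_p/p^\kappa\le1/2$. Suppose that $\Theta\ge\sum_{p\in\cP}g(p)\log p$, and that $X\ge(ze^\Theta)^{24}$ is an integer. Then at least
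$$\frac12\exp\Bigl(-2\sum_{p\in\cP}g(p)\Bigr)X^\kappa$$
points of $\{1,\dots,X\}^\kappa$ lie outside $E_p$ modulo $p$ for every $p\in\cP$.
\end{lem}
\prf We apply Lemma \ref{th:sieve} with $\cP_j=\{p\in\cP\ ;\ 2^{-j-1}\log z<\log p\le2^{-j}\log z\}$. If $\lambda_m\ne0$, then
$$\log m\le\sum_{j\ge0}(5W_j+j+4)2^{-j}\log z\le10\Theta+10\log z.$$
So $m\le Z^{10}$, where $Z=ze^\Theta$. The number of points which lie in $E_p$ for all $p\mid m$ differs from $g(m)X^\kappa$ by at most $(X+m)^\kappa-X^\kappa\le3mX^{\kappa-1}$. The total remainder is therefore at most
$$3Z^{20}X^{\kappa-1}\le3Z^{-4}X^\kappa\le\frac3{16}e^{-4\Theta}X^\kappa\le\frac14\exp\Bigl(-2\sum_{p\in\cP}g(p)\Bigr)X^\kappa.$$
The assertion follows from Lemma \ref{th:sieve} (i) and (iii). \qed

\medskip
\noindent{\bf Proof of Theorem \ref{th:second} (i).} The lower bound follows from (\ref{eq:lower}), since
$$\sum_{n\le x}\log D_n=\sum_{p\le x+1}\Bigl\lfloor\frac x{p-1}\Bigr\rfloor\log p=x\log x+O(x).$$

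For the upper bound let $n$ be large, and let $z$ and $\cP$ be as in Lemma \ref{th:large}. We use Lemma \ref{th:dyadic} with $\kappa=2$ and
$$E_p=\{(u,v)\ ;\ (Au)^n\equiv(Bv)^n\equiv1\!\!\pmod p\},\qquad
\Theta=\sum_{t_p\ge2}\frac{\log p}{t_p^2},$$
taking $X=\lceil(ze^\Theta)^{24}\rceil$. Since $W(n)\le\Theta/\log2$, we have $\log X\ll\log n+\Theta$. Moreover $\Theta\ll\tau(n)\log n$ by (\ref{eq:index}) and $p\le2nt_p$, so $X\le e^{n^2}$. Lemma \ref{th:large} is thus applicable. As $\log D_n=\sum_{t_p=1}\log p$, it gives
\begin{equation}\label{eq:crude}
\log H(n)\ll\log n+\sum_p\frac{\log p}{t_p^2}.
\end{equation}

Fix $t\ge1$. If $t_p=t$, then $p=dt+1$ with $d\mid n$. We split the range of $d$ into $O(\log x)$ dyadic intervals and apply (\ref{eq:BT}) to each of them. This gives
$$\sum_{n\le x}\ \sum_{t_p=t}\log p\le x\sum_{\substack{d\le x\\ dt+1\ {\rm prime}}}\frac{\log(dt+1)}d\ll\frac{t\log2t}{\varphi(t)}\,x\log x.$$
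We multiply by $t^{-2}$ and sum over $t$. The series converges, and (\ref{eq:crude}) completes the proof. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{th:second} (ii).} Put
$$\Theta=\sum_{p\mid a^n-1}\frac{\log p}{t_p},\qquad z=16n^2e^{3\Theta}\log a,\qquad X=\lceil(ze^\Theta)^{24}\rceil.$$
We look for $k$ in the form $D_nu$ with $1\le u\le X$. Then $k\ge2$, and no prime with $t_p=1$ divides $k^n-1$.

We use Lemma \ref{th:dyadic} with $\kappa=1$ and
$$\cP=\{p\le z\ ;\ p\mid a^n-1,\ t_p\ge2\},\qquad E_p=\{u\ ;\ (D_nu)^n\equiv1\!\!\pmod p\}.$$
Here $g(p)=d_p/p<1/t_p$, so $2\sum g(p)\le3\Theta$. At least $\frac12e^{-3\Theta}X$ values of $u$ survive.

The number $a^n-1$ has at most $2n\log a$ prime factors. Each one which exceeds $z$ divides $k^n-1$ for at most $2nX/z$ values of $u$. These primes remove at most $\frac14e^{-3\Theta}X$ further values. Hence $K_a(n)\le D_nX$, and
$$\log K_a(n)\ll_a\tau(n)\log n+\Theta.$$

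The primes with $t_p>n$ contribute at most $n^{-1}\log(a^n-1)<\log a$ to $\Theta$. The others are at most $n^2+1$, and by (\ref{eq:BT}) they contribute
$$\ll\log n\sum_{d\mid n}\ \sum_{\substack{t\le n\\ dt+1\ {\rm prime}}}\frac1t
\ll\log n\,\log\log n\sum_{d\mid n}\frac d{\varphi(d)}
\ll\tau(n)\log n\,(\log\log n)^2.$$
This proves the first assertion, and Wigert's bound gives the second. \qed

\medskip
\rem For $K_a(n)$ a prime of index $t$ has weight $1/t$ instead of $1/t^2$. The series in the proof of Proposition \ref{th:W} would then diverge. For this reason we do not obtain an analogue of Theorem \ref{th:max} for $K_a(n)$.

\section{Numerical Examples}
The table compares $H(n)$ with the lower bound (\ref{eq:lower}) for the first even values of $n$.

\begin{center}
{\small{\bf Table 5.1.} $H(n)$ and $\sqrt{D_n}$}

\smallskip
\begin{tabular}{|c||c|c|c|c|}\hline
$n$ & $D_n$ & $\sqrt{D_n}$ & $H(n)$ & $(k,l)$\\ \hline
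2 & 6 & 2.45 & 3 & $(2,3)$\\
4 & 30 & 5.48 & 6 & $(5,6)$\\
6 & 42 & 6.48 & 18 & $(14,18)$\\
8 & 30 & 5.48 & 6 & $(5,6)$\\
10 & 66 & 8.12 & 12 & $(11,12)$\\ \hline
\end{tabular}
\end{center}

The case $n=6$ shows the effect of the primes of higher index. There are seven pairs $2\le k<l\le17$ with $42\mid kl$, and each of them is excluded by such a prime.

\begin{center}
{\small{\bf Table 5.2.} A common prime factor $p$ of $k^6-1$ and $l^6-1$}

\smallskip
\begin{tabular}{|c||c|c|c|c|c|c|c|}\hline
$(k,l)$ & $(6,7)$ & $(7,12)$ & $(3,14)$ & $(6,14)$ & $(9,14)$ & $(12,14)$ & $(14,15)$\\ \hline
$p$ & 43 & 19 & 13 & 5 & 5 & 13 & 211\\
$t_p$ & 7 & 3 & 2 & 2 & 2 & 2 & 35\\ \hline
\end{tabular}
\end{center}

\noindent On the other hand, $14^6-1=3^2\cdot5\cdot13\cdot61\cdot211$ and $18^6-1=7^3\cdot17\cdot19\cdot307$ are coprime.

\begin{thebibliography}{9}
\bibitem{APR} L. M. Adleman, C. Pomerance and R. S. Rumely, On distinguishing prime numbers from composite numbers, Ann. of Math. (2) {\bf 117} (1983), 173--206.
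\bibitem{AR} N. Ailon and Z. Rudnick, Torsion points on curves and common divisors of $a^k-1$ and $b^k-1$, Acta Arith. {\bf 113} (2004), 31--38.
\bibitem{Bl} T. F. Bloom, Erd\H{o}s Problem 820, {\tt www.erdosproblems.com/820}.
\bibitem{Er} P. Erd\H{o}s, Remarks on some problems in number theory, Math. Balkanica {\bf 4} (1974), 197--202.
\bibitem{FP} K. (S.) Fan and P. Pollack, The maximal order of the shifted-prime divisor function, preprint (2025).
\bibitem{FH} K. Ford and H. Halberstam, The Brun--Hooley sieve, J. Number Theory {\bf 81} (2000), 335--350.
\bibitem{GR} S. W. Graham and C. J. Ringrose, Lower bounds for least quadratic non-residues, in: Analytic Number Theory (Allerton Park, 1989), Progr. Math. {\bf 85}, Birkh\"auser, 1990, 269--309.
\bibitem{IK} H. Iwaniec and E. Kowalski, Analytic Number Theory, Amer. Math. Soc. Colloq. Publ. {\bf 53}, 2004.
\bibitem{Pr} K. Prachar, \"Uber die Anzahl der Teiler einer nat\"urlichen Zahl, welche die Form $p-1$ haben, Monatsh. Math. {\bf 59} (1955), 91--97.
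\end{thebibliography}

\end{document}
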